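# Short proofs of the Kuan–Čanić theorems on the viscous nonlinear wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuan and Čanić proved two results for the equation $u_{tt}-\Delta u+\sqrt{-\Delta}\,u_t+u^p=0$: almost sure well-posedness of the planar quintic equation for $-\frac16<s\le\frac12$, and norm inflation in $H^s$ for $0<s<s_c$. We give short, self-contained proofs of both at full strength. The linear operator is elliptic in space-time, so the Strichartz estimate behind the first result reduces to the Sobolev and trace inequalities for $H^1(\mathbb R^3)$. The second result follows from one contraction argument and the Riemann–Lebesgue lemma. We also obtain the endpoint $s=-\frac16$, a better probability bound, and a stability estimate between any two data.

## 1. Introduction

### 1.1 Setting

Write $D=\sqrt{-\Delta}$, $\langle r\rangle=(1+|r|^2)^{1/2}$ and $\mathcal H^s=H^s\times H^{s-1}$, with its Hilbert norm. The Fourier transform is unitary. We consider
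$$u_{tt}+Du_t+D^2u+u^p=0\quad\text{on }\mathbb R^n,\qquad (u,u_t)(0)=\varphi=(f,g).\tag{1}$$
For $t,r\ge0$, the solutions of $y''+ry'+r^2y=0$ with data $(1,0)$ and $(0,1)$ are
$$U(t,r)=e^{-tr/2}\Big(\cos\tfrac{\sqrt3\,tr}{2}+\tfrac1{\sqrt3}\sin\tfrac{\sqrt3\,tr}{2}\Big),\qquad W(t,r)=e^{-tr/2}\,\frac{\sin(\sqrt3\,tr/2)}{\sqrt3\,r/2},$$
where $W(t,0)=t$. As in [KC], we solve (1) in its Duhamel form $u=S\varphi-\mathcal I(u^p)$, where
$$S\varphi(t)=U(t,D)f+W(t,D)g,\qquad \mathcal IF(t)=\int_0^tW(t-t',D)F(t')\,dt'.$$
The formulas give $|W(t,r)|\le t$ for all $t\ge0$, and
$$|U(t,r)|+\langle r\rangle|W(t,r)|\le Ce^{-tr/2}\qquad(0\le t\le1).\tag{2}$$
By (2) and dominated convergence, $S$ is bounded from $\mathcal H^s$ to $C([0,1];H^s)$.

**Randomization** ($n=2$). Let $0\le\psi\le1$ be smooth and supported in $|\xi|\le2$, with $\sum_{k\in\mathbb Z^2}\psi(\xi-k)=1$. Let $P_k$ be the multiplier with symbol $\psi(\xi-k)$. Let $h_k,l_k$ be independent real random variables with mean zero and sixth moments at most $M$. Set
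$$\varphi^\omega=\Big(\sum_kh_k(\omega)P_kf,\ \sum_kl_k(\omega)P_kg\Big).$$
These data need not be real, so we allow complex solutions. Finally, let
$$Q_T=[0,T]\times\mathbb R^2,\qquad X_T=C([0,T];H^{1/2}(\mathbb R^2))\cap L^6(Q_T),$$
where $X_T$ carries the sum of the two norms.

### 1.2 The theorems

**Theorem 1 (probabilistic well-posedness).** *Let $n=2$, $p=5$, $-\frac16\le s\le\frac12$ and $\theta=\min(1,1+6s)$. There is $C=C(s,M)$ with the following properties.*

*(i) For $\varphi\in\mathcal H^s$ and $0<T\le1$ there is an event $\Omega_T(\varphi)$ with*
$$\mathbb P(\Omega_T(\varphi))\ge1-CT^\theta\|\varphi\|_{\mathcal H^s}^6$$
*on which (1) with data $\varphi^\omega$ has a solution $u\in S\varphi^\omega+X_T$. This solution is unique in the larger class $L^6(Q_T)$. Almost every $\omega$ lies in $\Omega_T(\varphi)$ for some $T>0$.*

*(ii) Let $u,\tilde u$ be the solutions with data $\varphi^\omega,\tilde\varphi^\omega$. Then for every $\varepsilon>0$,*
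$$\mathbb P\Big(\Omega_T(\varphi)\cap\Omega_T(\tilde\varphi)\cap\big\{\|u-\tilde u\|_{C([0,T];H^s)}>\varepsilon\big\}\Big)\le C\varepsilon^{-2}\|\varphi-\tilde\varphi\|_{\mathcal H^s}^2 .$$

Part (i) contains [KC, Theorem 5.1], which assumes $s>-\frac16$ and has the smaller exponent $s+\frac16$ in place of $\theta$.

Now take $\tilde\varphi=0$ and $\|\varphi\|_{\mathcal H^s}<\delta$. With probability at least $1-C\delta^6-C\varepsilon^{-2}\delta^2$, the solution exists on $[0,T]$ and satisfies $\|u\|_{C([0,T];H^s)}\le\varepsilon$. This bound tends to $1$ as $\delta\to0$, which is [KC, Theorem 5.2].

**Theorem 2 (norm inflation; [KC, Theorem 2.1]).** *Let $n\ge1$, let $p\ge3$ be odd, and let $0<s<s_c:=\frac n2-\frac2{p-1}$. For every $\varepsilon>0$ there are $t_*\in(0,\varepsilon)$ and a smooth real solution $u$ of (1) on $[0,t_*]$ such that*
$$u(0)\in\mathcal S(\mathbb R^n),\qquad u_t(0)=0,\qquad\|u(0)\|_{H^s}<\varepsilon,\qquad\|u(t_*)\|_{H^s}>\varepsilon^{-1}.$$
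*In particular, the solution map is not continuous at $0\in\mathcal H^s$.*

### 1.3 Previous work

The proof of well-posedness in [KC] follows the scheme of Burq and Tzvetkov [BT], with the Wiener randomization of [LM, BOP]. Most of the work goes into the bound $\mathcal I:L^{6/5}(Q_T)\to X_T$ [KC, Corollary 5.1]. Its proof uses pointwise kernel estimates, the Hardy–Littlewood–Sobolev inequality, Littlewood–Paley theory, and a separate argument for continuity in time.

Kuan, Oh and Čanić [KOC] used the Schauder estimate for the Poisson kernel to prove almost sure local and global well-posedness for $s>-\frac15$. This is the best range I know of. Their theorem does not contain that of [KC]: it assumes sub-Gaussian coefficients, and its uniqueness class for the remainder, $C_tH^{s_0}\cap L^{5+\delta}_tL^{10}_x$ with $s_0>\frac35$, is smaller than $X_T$. Liu [L] gave a shorter proof of the homogeneous Strichartz estimates, using the Schauder estimate, a $TT^*$ argument and the Hardy–Littlewood–Sobolev inequality.

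For Theorem 2, the only earlier proof I know is in [KC]. It uses the small-dispersion method of Christ, Colliander and Tao [CCT]. It needs a separate local existence theory, energy estimates with a bootstrap up to times $c|\log\nu|^c$, and the growth rate $t^s$ for the $H^s$ norm of the limiting ODE solution. De Roubin and Okamoto [dRO] treat negative $s$ by a different mechanism.

### 1.4 What is new

1. **Space-time ellipticity replaces the Strichartz theory.** The symbol $-\tau^2+i\tau|\xi|+|\xi|^2$ has modulus comparable to $\tau^2+|\xi|^2$. Hence $\mathcal I$ maps $H^{-1}(\mathbb R^3)$ to $H^1(\mathbb R^3)$, locally in time. The two norms in $X_T$ are exactly those controlled by the Sobolev and trace inequalities. One use of Plancherel's theorem therefore gives the whole estimate, including continuity in time (Lemma 3). We need no kernel bound, Schauder estimate, $TT^*$ argument or dyadic decomposition.

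2. **Norm inflation needs no rates.** We fix the ODE time before letting the dispersion tend to zero. One contraction then gives both existence and approximation (Lemma 7). Weak convergence gives the growth of all $\dot H^s$ norms, $s>0$, at once (Lemma 6).

3. **The conclusions are stronger.** Theorem 1 adds to [KC] the endpoint $s=-\frac16$, the exponent $\theta$, and stability at nonzero data. Section 4, which the two theorems do not use, extends the almost sure local existence and uniqueness of [KOC] to $s=-\frac15$ and to coefficients with only bounded variance.

The symbol bound in item 1 is the one behind analyticity of structurally damped semigroups [CT], and the use of Plancherel's theorem in time goes back to de Simon [dS]. I have not seen them used to prove this Strichartz estimate. In item 2, the ODE mechanism and the rescaling are those of [CCT].

Sections 2 and 3 quote only textbook facts: the Plancherel and Hausdorff–Young theorems, the embedding $H^1(\mathbb R^3)\subset L^6(\mathbb R^3)$, the algebra property of $H^\sigma(\mathbb R^n)$ for $\sigma>n/2$, and the contraction principle.

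## 2. Proof of Theorem 1

In this section $n=2$, $0<T\le1$, and $\|\cdot\|_q$ denotes the norm of $L^q(Q_T)$.

**Lemma 3.** *There is an absolute constant $K$ such that $\|\mathcal IF\|_{X_T}\le K\|F\|_{6/5}$.*

*Proof.* First let $F\in C_c^\infty((0,T)\times\mathbb R^2)$. Put $G=e^{-t}F$ and $w=e^{-t}\mathcal IF$ for all $t\ge0$, and extend both by zero to $t<0$. For each $\xi$, the function $\hat w(\cdot,\xi)$ is the convolution of $\hat G(\cdot,\xi)$ with $\mathbf 1_{t>0}e^{-t}W(t,|\xi|)$. The Laplace transform of $W(\cdot,r)$ is $(\lambda^2+\lambda r+r^2)^{-1}$. So the space-time Fourier transforms satisfy
$$\mathcal Fw(\tau,\xi)=\frac{\mathcal FG(\tau,\xi)}{(\lambda+e^{i\pi/3}r)(\lambda+e^{-i\pi/3}r)},\qquad\lambda=1+i\tau,\quad r=|\xi|.$$
The angle between $\lambda$ and $e^{\pm i\pi/3}$ is at most $5\pi/6$. Therefore
$$|\lambda+e^{\pm i\pi/3}r|^2\ge|\lambda|^2+r^2-\sqrt3\,|\lambda|r\ge\tfrac18(1+\tau^2+|\xi|^2).$$
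Plancherel's theorem and the dual of the Sobolev embedding give
$$\|w\|_{H^1(\mathbb R^3)}\le8\|G\|_{H^{-1}(\mathbb R^3)}\le C\|F\|_{6/5}.$$

The left side controls $\|w\|_{L^6(\mathbb R^3)}$. It also controls the norm of $w$ in $C_b(\mathbb R;H^{1/2}(\mathbb R^2))$. Indeed, Schwartz functions $y$ are dense in $H^1(\mathbb R^3)$ and satisfy
$$\|y(t)\|_{H^{1/2}}^2=2\operatorname{Re}\int_{-\infty}^t\big(\partial_ty,\langle D\rangle y\big)_{L^2(\mathbb R^2)}\,dt'\le\|y\|^2_{H^1(\mathbb R^3)}.$$
Since $\mathcal IF=e^tw$ and $T\le1$, the estimate holds for our $F$.

The general case follows by density. The extension is still the Duhamel integral, because $F\mapsto\widehat{\mathcal IF}$ is continuous from $L^{6/5}(Q_T)$ to $L^\infty_tL^6_\xi$ by Hausdorff–Young and $|W|\le t$. ∎

Fix $\eta>0$ with $160K\eta^4=1$. As suggested in [L], we run the fixed point argument directly for $u$.

**Lemma 4.** *If $\|z\|_6\le\eta$, then $u=z-\mathcal I(u^5)$ has exactly one solution $u\in L^6(Q_T)$, and $u-z\in X_T$. If $(\tilde z,\tilde u)$ is another such pair, then*
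$$\|(u-z)-(\tilde u-\tilde z)\|_{X_T}\le\|z-\tilde z\|_6.\tag{3}$$

*Proof.* For complex $\alpha,\beta$ we have $|\alpha^5-\beta^5|\le\frac52(|\alpha|^4+|\beta|^4)|\alpha-\beta|$. By Lemma 3 and Hölder's inequality,
$$\|\mathcal I(u^5-\tilde u^5)\|_{X_T}\le\tfrac12\|u-\tilde u\|_6\qquad\text{whenever }\|u\|_6,\|\tilde u\|_6\le2\eta.\tag{4}$$
Thus $u\mapsto z-\mathcal I(u^5)$ maps the closed ball of radius $2\eta$ in $L^6(Q_T)$ into itself and is a contraction there. Its fixed point has $u-z\in X_T$ by Lemma 3. For two such fixed points, (4) gives $\|u-\tilde u\|_6\le2\|z-\tilde z\|_6$, and a second use of (4) gives (3).

For uniqueness, let $u,\tilde u\in L^6(Q_T)$ be any two solutions with the same $z$. Cut $[0,T]$ into finitely many consecutive intervals $J$ with $\|\mathbf 1_Ju\|_6,\|\mathbf 1_J\tilde u\|_6\le2\eta$. If $u=\tilde u$ before $J$, then on $J$
$$u-\tilde u=-\mathcal I\big((\mathbf 1_Ju)^5-(\mathbf 1_J\tilde u)^5\big).$$
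By (4), $\|\mathbf 1_J(u-\tilde u)\|_6\le\frac12\|\mathbf 1_J(u-\tilde u)\|_6$, so $u=\tilde u$ on $J$. Induction over the intervals finishes the proof. ∎

**Lemma 5.** *For $-\frac16\le s\le\frac12$,*
$$\mathbb E\|\varphi^\omega\|_{\mathcal H^s}^2\le C\|\varphi\|_{\mathcal H^s}^2,\qquad\mathbb E\|S\varphi^\omega\|_6^6\le CT^\theta\|\varphi\|_{\mathcal H^s}^6.$$

*Proof.* List the pieces $(P_kf,0)$ and $(0,P_kg)$ as $\varphi_j$, and their random coefficients as $\gamma_j$. Since $\sum_k\psi(\xi-k)^2\le1$, we have $\sum_j\|\varphi_j\|_{\mathcal H^s}^2\le\|\varphi\|_{\mathcal H^s}^2$. The series $\varphi^\omega=\sum_j\gamma_j\varphi_j$ is orthogonal in $L^2(\Omega;\mathcal H^s)$. This gives its convergence and the first bound.

Let $z_j=S\varphi_j$, and let $N_j=\langle k\rangle$, where $k$ is the lattice point of $\varphi_j$. The Fourier transform of $z_j(t)$ is supported in the disc $|\xi-k|\le2$. By Cauchy–Schwarz, $\|z_j(t)\|_{L^\infty}\le C\|z_j(t)\|_{L^2}$. Together with (2), this gives, for $2\le q\le\infty$ and $0\le t\le1$,
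$$\|z_j(t)\|_{L^q(\mathbb R^2)}\le C\|z_j(t)\|_{L^2(\mathbb R^2)}\le Ce^{-tN_j/2}N_j^{-s}\|\varphi_j\|_{\mathcal H^s}.\tag{5}$$
Since $0\le\theta\le1$ and $\theta-1\le6s$,
$$\int_0^Te^{-3tN_j}\,dt\le\min(T,N_j^{-1})\le T^\theta N_j^{6s}.$$
Hence $b_j:=\|z_j\|_6\le CT^{\theta/6}\|\varphi_j\|_{\mathcal H^s}$.

For a finite sum, expand the sixth power and use Hölder's inequality:
$$\mathbb E\Big\|\sum_j\gamma_jz_j\Big\|_6^6\le\sum_{j_1,\dots,j_6}\big|\mathbb E[\gamma_{j_1}\cdots\gamma_{j_6}]\big|\,b_{j_1}\cdots b_{j_6}.$$
Each expectation has modulus at most $M$, and it vanishes if some index occurs exactly once. Group the other terms by the partition of $\{1,\dots,6\}$ that records which indices coincide. All its blocks $B$ have $|B|\ge2$, so each partition contributes at most
$$M\prod_B\sum_jb_j^{|B|}\le M\Big(\sum_jb_j^2\Big)^3.$$
Applied to tails, this shows that $\sum_j\gamma_jz_j$ converges in $L^6(\Omega\times Q_T)$. Its sum is $S\varphi^\omega$ because $S$ is bounded on $\mathcal H^s$. The second bound follows. ∎

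*Proof of Theorem 1.* Let $\Omega_T(\varphi)=\{\|S\varphi^\omega\|_6\le\eta\}$. Lemma 5 and Markov's inequality give the probability bound. Lemma 4 with $z=S\varphi^\omega$ gives existence and uniqueness. Almost surely $S\varphi^\omega\in L^6(Q_1)$, so its norm on $Q_T$ tends to $0$ as $T\to0$. This proves (i).

On $\Omega_T(\varphi)\cap\Omega_T(\tilde\varphi)$, inequality (3) and $s\le\frac12$ give
$$\|u-\tilde u\|_{C([0,T];H^s)}\le C\|(\varphi-\tilde\varphi)^\omega\|_{\mathcal H^s}+\|S(\varphi-\tilde\varphi)^\omega\|_6.$$
By Lemma 5, the right side has second moment at most $C\|\varphi-\tilde\varphi\|^2_{\mathcal H^s}$. Markov's inequality gives (ii). ∎

## 3. Proof of Theorem 2

Put $m=\frac{p-1}2$ and $a(x)=e^{-|x|^2}$. Let $V$ solve
$$V''+V^p=0,\qquad V(0)=1,\quad V'(0)=0.$$
Since $p$ is odd, $(V,V')$ moves along the closed curve $\frac12V'^2+\frac1{p+1}V^{p+1}=\frac1{p+1}$, which contains no equilibrium. So $V$ is smooth, periodic and nonconstant.

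The function
$$\phi_0(t,x)=a(x)\,V\big(t\,a(x)^m\big)$$
solves $\phi_{tt}+\phi^p=0$ with data $(a,0)$. All its derivatives have Gaussian decay in $x$, locally uniformly in $t$.

**Lemma 6.** *For every $s>0$, $\|\phi_0(t)\|_{\dot H^s}\to\infty$ as $t\to\infty$.*

*Proof.* Let $G$ be continuous and periodic with mean $[G]$, and let $\chi\in L^1(\mathbb R^n)$. Then
$$\int G\big(t\,a(x)^m\big)\chi(x)\,dx\longrightarrow[G]\int\chi\qquad(t\to\infty).$$
This is Fejér's form of the Riemann–Lebesgue lemma. To prove it, use polar coordinates and substitute $y=e^{-m|x|^2}$. The integral becomes $\int_0^1G(ty)\chi_1(y)\,dy$, with $\chi_1\in L^1(0,1)$ and $\int\chi_1=\int\chi$. The limit is clear when $\chi_1$ is the indicator of an interval, and it follows in general by density.

Taking $(G,\chi)=(V^2,a^2)$ and $(G,\chi)=(V,ae^{-ix\cdot\xi})$ gives
$$\|\phi_0(t)\|_{L^2}^2\to[V^2]\,\|a\|_{L^2}^2,\qquad\hat\phi_0(t,\xi)\to[V]\,\hat a(\xi).$$
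Also $|\hat\phi_0(t,\xi)|\le\|a\|_{L^1}$. By dominated convergence, for every $R>0$,
$$\int_{|\xi|>R}|\hat\phi_0(t,\xi)|^2\,d\xi\longrightarrow[V^2]\,\|a\|_{L^2}^2-[V]^2\int_{|\xi|\le R}|\hat a|^2\ \ge\ c,$$
where $c=([V^2]-[V]^2)\|a\|_{L^2}^2$. We have $c>0$ because $V$ is nonconstant. Hence $\liminf_{t\to\infty}\|\phi_0(t)\|_{\dot H^s}^2\ge cR^{2s}$ for every $R$. ∎

**Lemma 7.** *Fix any $T>0$. For all small $\nu>0$, the problem*
$$\phi_{tt}+\nu D\phi_t+\nu^2D^2\phi+\phi^p=0,\qquad(\phi,\phi_t)(0)=(a,0)\tag{6}$$
*has a smooth real solution $\phi_\nu$ on $[0,T]$, and $\phi_\nu\to\phi_0$ in $C([0,T];H^n(\mathbb R^n))$ as $\nu\to0$.*

*Proof.* The Duhamel form of (6) is $\phi=\Gamma_\nu\phi$, where
$$\Gamma_\nu\phi(t)=U(t,\nu D)a-\int_0^tW(t-t',\nu D)\,\phi(t')^p\,dt'.$$
Note that $\Gamma_0\phi_0=\phi_0$. Since $H^n$ is an algebra, $\phi\mapsto\phi^p$ has a Lipschitz constant $L>0$ on the ball of radius $1+\sup_{t\le T}\|\phi_0(t)\|_{H^n}$ in $H^n$.

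Put $\kappa=2TL$. On real-valued functions in $C([0,T];H^n)$, use Bielecki's weighted norm
$$\|w\|_*=\sup_{0\le t\le T}e^{-\kappa t}\|w(t)\|_{H^n},$$
and let $\mathcal B=\{\phi:\|\phi-\phi_0\|_*\le e^{-\kappa T}\}$. Every $\phi\in\mathcal B$ has $\|\phi(t)-\phi_0(t)\|_{H^n}\le1$. Since $|W|\le T$, for $\phi,\tilde\phi\in\mathcal B$ and every $\nu$,
$$\|\Gamma_\nu\phi-\Gamma_\nu\tilde\phi\|_*\le TL\sup_{t\le T}\int_0^te^{-\kappa(t-t')}dt'\;\|\phi-\tilde\phi\|_*\le\tfrac12\|\phi-\tilde\phi\|_*.$$

Both $U(t,r)$ and $W(t,r)/t$ are bounded smooth functions of $tr\in[0,\infty)$, equal to $1$ at $0$. Hence $|U(t,r)-1|+|W(t,r)-t|\le C_Tr$ for $t\le T$. As $a$ and $\phi_0(t)^p$ are bounded in $H^{n+1}$ for $t\le T$,
$$\|\Gamma_\nu\phi_0-\phi_0\|_*=\|\Gamma_\nu\phi_0-\Gamma_0\phi_0\|_*\le C_T'\nu.$$
If $C'_T\nu\le\frac12e^{-\kappa T}$, then $\Gamma_\nu$ maps $\mathcal B$ into itself. Its fixed point $\phi_\nu$ satisfies $\|\phi_\nu-\phi_0\|_*\le2C_T'\nu$.

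For fixed $\nu>0$, the operator $W(t,\nu D)$ gains one derivative. By induction, $\phi_\nu\in C([0,T];H^\sigma)$ for every $\sigma$. Differentiating the Duhamel formula shows that $\phi_\nu$ is a smooth solution of (6). ∎

*Proof of Theorem 2.* Choose $\delta>0$ with $\delta\|a\|_{H^s}<\varepsilon$. By Lemma 6, choose $T>0$ with $\delta\|\phi_0(T)\|_{\dot H^s}>\varepsilon^{-1}$. Both are now fixed. For $N\ge1$ put
$$A=\delta N^{n/2-s},\qquad\nu=NA^{-m}=\delta^{-m}N^{-m(s_c-s)},\qquad t_*=TA^{-m}.$$
Since $s<s_c$, both $\nu$ and $t_*$ tend to $0$ as $N\to\infty$. For large $N$, Lemma 7 lets us define
$$u(t,x)=A\,\phi_\nu(A^mt,Nx),\qquad0\le t\le t_*.$$
Each term of (1) for $u$ is $A^p$ times the corresponding term of (6). So $u$ solves (1), with $u(0)=Aa(N\cdot)\in\mathcal S$ and $u_t(0)=0$.

From $\langle N\xi\rangle\le N\langle\xi\rangle$ we get
$$\|u(0)\|_{H^s}\le AN^{s-n/2}\|a\|_{H^s}=\delta\|a\|_{H^s}<\varepsilon.$$
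Since $0<s<n$, Lemma 7 gives, as $N\to\infty$,
$$\|u(t_*)\|_{H^s}\ge\|u(t_*)\|_{\dot H^s}=\delta\|\phi_\nu(T)\|_{\dot H^s}\longrightarrow\delta\|\phi_0(T)\|_{\dot H^s}>\varepsilon^{-1}.$$
Any sufficiently large $N$ proves the theorem. ∎

## 4. A complement: the endpoint $s=-\frac15$

The argument of Section 2 also covers the range of [KOC], together with its endpoint. The idea of measuring $u$ in $L^{10}_x$ is theirs. We do not reprove their global result or their exponential probability bound.

**Proposition 8.** *Let $n=2$, $p=5$, $s\ge-\frac15$ and $\varphi\in\mathcal H^s$. Assume only that $h_k,l_k$ are independent, with mean zero and uniformly bounded variances. Then almost surely there is $T>0$ such that (1) with data $\varphi^\omega$ has a unique solution in $Y_T=L^5([0,T];L^{10}(\mathbb R^2))$. It satisfies $u-S\varphi^\omega\in C([0,T];H^1)$.*

*Proof.* By (2) and the embedding $H^1(\mathbb R^2)\subset L^{10}$, for $T\le1$,
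$$\|\mathcal IF\|_{C([0,T];H^1)}+\|\mathcal IF\|_{Y_T}\le C\|F\|_{L^1([0,T];L^2)}.$$
Hölder's inequality bounds a product of five functions in $L^1_tL^2_x$ by the product of their $Y_T$ norms. So the proof of Lemma 4 applies with $Y_T$ in place of $L^6(Q_T)$ and $C([0,T];H^1)\cap Y_T$ in place of $X_T$. It remains to show that $S\varphi^\omega\in Y:=Y_1$ almost surely, since then its $Y_T$ norm tends to $0$ with $T$.

The first bound of Lemma 5 used only variances. By (5) with $q=10$,
$$\|z_j\|_Y\le CN_j^{-1/5-s}\|\varphi_j\|_{\mathcal H^s}\le C\|\varphi_j\|_{\mathcal H^s}.$$
Let $\epsilon_j$ be independent uniform random signs, independent of the $\gamma_j$. Khintchine's inequality states that $\mathbb E|\sum\epsilon_jc_j|^{10}\le C(\sum|c_j|^2)^5$. For finitely many $y_j\in Y$, Minkowski's and Khintchine's inequalities, followed by the triangle inequality in $L^{5/2}_tL^5_x$, give
$$\Big(\mathbb E\Big\|\sum\epsilon_jy_j\Big\|_Y^{10}\Big)^{1/10}\le C\Big\|\Big(\sum|y_j|^2\Big)^{1/2}\Big\|_Y\le C\Big(\sum\|y_j\|_Y^2\Big)^{1/2}.$$

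The symmetrization inequality [LT, Lemma 6.3] states that $\mathbb E\|\sum Z_j\|^2\le4\,\mathbb E\|\sum\epsilon_jZ_j\|^2$ for independent mean-zero random vectors $Z_j$ in a separable Banach space. Apply it with $Z_j=\gamma_jz_j$, and use the previous display conditionally on the $\gamma_j$:
$$\mathbb E\Big\|\sum\gamma_jz_j\Big\|_Y^2\le C\sum\mathbb E[\gamma_j^2]\,\|z_j\|_Y^2\le C\sum\|\varphi_j\|_{\mathcal H^s}^2.$$
Hence the series for $S\varphi^\omega$ converges in $L^2(\Omega;Y)$. ∎
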